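# Shallow-water patterns in nonlocal optics: Error bounds for waves that do not decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** The defocusing nonlocal nonlinear Schrödinger (NLS) equation in $(2+1)$ dimensions reduces formally to a Kadomtsev–Petviashvili (KP) equation, of type KPI or KPII according to the degree of nonlocality. We prove this reduction, uniformly in the whole transverse plane, for every KP wave whose potential has bounded derivatives and for a wide class of modulationally stable media. Neither decay nor periodicity is required. For a wave of amplitude $\epsilon$ launched from explicit data, the relative error over KP distances is of order $\epsilon^{1-\theta}$ for every $\theta>0$. For the Y-, X- and H-shaped antidark patterns, all other line-soliton webs, and lumps, it is of order $\epsilon$, and this exponent cannot be raised. Two counterpropagating waves are covered with a weaker rate.

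---

Long waves of small amplitude retain few traces of the medium that carries them. When they vary slowly in the transverse direction, water layers, plasmas and optical beams all lead to the Kadomtsev–Petviashvili (KP) equation [1]. A solution of KP therefore predicts a wave in each of these systems, to the extent that the reduction can be trusted.

The most visible such solutions are the line solitons of KPII. They join into the Y-, X- and H-shaped patterns seen on beaches [2,3], and into larger webs [4]. Horikis and Frantzeskakis [5] (see also [6]) carried these patterns into optics. By a formal expansion, they reduced a nonlocal nonlinear Schrödinger (NLS) equation to KP and found that nonlocality selects KPI or KPII, as surface tension does in water. Their prediction was supported by simulations, without an error estimate. Such an estimate is not automatic: in the KPII regime, the solitons resonate with short linear waves [7] that KP ignores.

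For the local NLS equation, the Korteweg–de Vries (KdV) limit is rigorously established [8,9], and so is the KPI limit [10,11]. KPII has been justified for a Boussinesq equation [12], for water waves [13] and for lattices [14]. These results are set in Sobolev spaces, and the KP error rates typically require additional zero-mass conditions. They do not apply to soliton webs, whose legs extend to infinity in several directions. We know of no KP error bound for the nonlocal NLS equation, even for localized waves.

Here we prove the reduction of Ref. [5] without any decay assumption, and we determine the exponent of the error. There are two main steps. The first is a stability estimate for nondecaying solutions. It combines the complex velocity of Refs. [15] with uniformly local norms [16], taken on boxes that grow with the frequency, as in Ref. [17]. This estimate alone gives a relative error $\epsilon^{1/4}$. The second step constructs a corrector directly in the maximum norm, and recovers almost all of the lost factor $\epsilon^{3/4}$.

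We consider a beam governed by

$$
iu_t+\tfrac12(u_{xx}+u_{yy})-nu=0,\qquad n=K*|u|^2 , \tag{1}
$$

where $t$ is the propagation distance, which we also call time. The response $K$ is a real, rotation-invariant measure of total mass one. We assume that $|K|$ has finite moments up to order six, and that $x\partial_xK$, $x\partial_yK$, $y\partial_xK$, $y\partial_yK$ are finite measures. The thermal and nematic model of Ref. [5], $n-d^2(n_{xx}+n_{yy})=|u|^2$, is the case $\hat K=(1+d^2|\boldsymbol k|^2)^{-1}$. Gaussian and local responses are also included.

We scale the background intensity to one, which replaces $d|u_0|$ of Ref. [5] by $d$. Linear waves on the background $u=e^{-it}$ obey $\omega^2=|\boldsymbol k|^2(\hat K+|\boldsymbol k|^2/4)$. Our only further assumption is strict modulational stability:

$$
\hat K(\boldsymbol k)+\tfrac14|\boldsymbol k|^2>0\quad\text{for all }\boldsymbol k. \tag{2}
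$$

Long-wave dispersion is measured by $\alpha=1-2\int x^2\,dK$, which equals $1-4d^2$ for the thermal response.

To pass to the KP scales, let $\delta=\epsilon^{1/2}$, $X=\delta x$, $Y=\epsilon y$, $\tau=\delta t$, $T=\epsilon\tau$, and

$$
u=\sqrt\rho\,e^{-it+i\delta\Phi},\qquad \rho=1+\epsilon\eta . \tag{3}
$$

Throughout, $\nabla=(\partial_X,\delta\partial_Y)$ and $\Delta=\nabla\cdot\nabla$, while $\partial$ stands for either $\partial_X$ or $\partial_Y$. We write $W$ for convolution with $K$ in the new variables. Equation (1) becomes

$$
\eta_\tau+\nabla\cdot(\rho\nabla\Phi)=0, \tag{4a}
$$

$$
\Phi_\tau+\frac\epsilon2|\nabla\Phi|^2+W\eta-Q=0,\qquad
Q=\frac{\epsilon\Delta\eta}{4\rho}-\frac{\epsilon^2|\nabla\eta|^2}{8\rho^2}. \tag{4b}
$$

The norm $C^k$ is the maximum norm of the derivatives in $(X,Y)$ up to order $k$. The notation $f=\mathcal O(\lambda)$ means $\|f\|_{C^k}\le C_k\lambda$ for every $k$, uniformly in time. Constants never depend on $\epsilon$. If $\eta=\mathcal O(1)$, Taylor's formula gives $W\eta-Q=\eta-\frac14\epsilon\alpha\eta_{XX}+\mathcal O(\epsilon^2)$. The expansion can be continued by one more term, a polynomial in $\eta$ and its derivatives, with remainder $\mathcal O(\epsilon^3)$.

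We first recall the formal reduction [5]. Treat $\tau$ and $T$ as independent, and insert $\Phi_0+\epsilon\Phi_1$ and $\eta_0+\epsilon\eta_1$ into (4), where

$$
\Phi_0=R(X-\tau,Y,T)+L(X+\tau,Y,T),\qquad \eta_0=R_X-L_X .
$$

The terms of order one cancel. Those of order $\epsilon$ cancel if

$$
\eta_1=-\Phi_{1\tau}-\Phi_{0T}-\tfrac12\Phi_{0X}^2+\tfrac\alpha4\eta_{0XX},
$$

$$
\Phi_{1\tau\tau}-\Phi_{1XX}=\mathcal K_+[R]+\mathcal K_-[L]+L_XR_{XX}-R_XL_{XX},
$$

with

$$
\mathcal K_\pm[R]=\pm(2R_{XT}+3R_XR_{XX})-\tfrac\alpha4R_{XXXX}+R_{YY}. \tag{5}
$$

We therefore impose the KP equations $\mathcal K_+[R]=\mathcal K_-[L]=0$ and take $\Phi_1=\frac14(RL_X-R_XL)$. These equations are KPII for $\alpha<0$ and KPI for $\alpha>0$.

Call a real solution of KP on $\mathbb R^2\times[0,T_0]$ a *bounded wave* if all its derivatives in $(X,Y,T)$ of order at least one are bounded. Examples are lumps, regular finite-gap solutions, and *webs*, by which we mean solutions of the form

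$$
R=-\alpha\,\partial_X\ln\Theta,\qquad \Theta=\sum_I c_I\,e^{a_IX+b_IY+\omega_IT}, \tag{6}
$$

with finitely many terms, real exponents and $c_I>0$. We measure the relative error by

$$
\mathcal E(T)=\|\eta-\eta_0\|_{C^3}+\|\nabla\Phi-\nabla\Phi_0\|_{C^3}.
$$

In particular, $\big||u|^2-1-\epsilon\eta_0\big|\le\epsilon\mathcal E$ at every point of the plane.

**Theorem.** *In cases (i)–(iii), for all small $\epsilon$, Eq. (1) has a unique solution with bounded derivatives of all orders on the stated interval, and this solution does not vanish.*

*(i) Let $R$ and $L$ be bounded waves, with $T_0\le\infty$. If both are nonzero, suppose also that $R$ and $L$ themselves are bounded. If initially $\eta-\eta_0$ and $\nabla\Phi-\nabla\Phi_0$ are $\mathcal O(\epsilon)$, then for some $C,\gamma>0$,*

$$
\mathcal E(T)\le C\epsilon^{1/4}e^{\gamma T},\qquad 0\le T\le\min\{T_0,\ \ln(1/\epsilon)/(8\gamma)\}.
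$$

*(ii) Let $R$ be any bounded wave, $L=0$ and $T_0<\infty$. Put $U=R_X$, and take at $T=0$*

$$
\Phi=R,\qquad \eta=U+\epsilon\eta_1,\qquad \eta_1=-R_T-\tfrac12U^2+\tfrac\alpha4U_{XX}. \tag{7}
$$

*Then $\mathcal E\le C_\theta\,\epsilon^{1-\theta}$ on $[0,T_0]$, for every $\theta>0$.*

*(iii) In case (ii), suppose that $R$ is a web, or that all its derivatives of order at least one are bounded in $L^2(\mathbb R^2)$ on $[0,T_0]$. Then $\mathcal E\le C\epsilon$.*

*(iv) Take the thermal response with $d>0$ and $\alpha\ne0$, any $T_0>0$, $L=0$, and the line soliton $R=-\alpha\tanh(X+\alpha T/2)$. No sequence of solutions with $\epsilon\to0$ satisfies both $\mathcal E\le C\epsilon$ and $\sup|\eta-\eta_0|=o(\epsilon)$ on $[0,T_0]$. Thus no choice of initial data raises the exponent $1$.*

We begin with the norms needed for stability. Let $P_N$, $N=1,2,4,\dots$, be the Littlewood–Paley projections in $(X,Y)$, with $P_1$ collecting the low frequencies. Set

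$$
\chi_N=\Big(1+\frac{\epsilon^2X^2+\epsilon Y^2}{N^2}\Big)^{-1},\qquad
|f|_N=\sup\|\chi_Nf\|_{L^2},\qquad
\|f\|_*=\sup_NN^5|P_Nf|_N ,
$$

where the first supremum runs over all translates of $\chi_N$. Thus $|f|_N$ is equivalent to the largest $L^2$ norm of $f$ on a box of size $(N/\epsilon)\times(N/\delta)$. For $N=1$, this is the region that sound crosses while $T$ changes by one. The boxes grow with $N$ because short waves are faster.

Convolution with a finite measure is bounded in each $|\cdot|_N$. Covering large boxes by small ones gives $|f|_{N'}\le|f|_N\le C(N/N')|f|_{N'}$ for $N'\le N$. The Cauchy–Schwarz inequality gives $\|P_Nf\|_\infty\le CN|P_Nf|_N$. Hence

$$
C^{-1}\|f\|_{C^3}\le\|f\|_*\le C\sum_{j\le6}|\partial^jf|_1\le C'\min\{\epsilon^{-3/4}\|f\|_{C^6},\ \|f\|_{H^6}\}. \tag{8}
$$

The usual product and commutator estimates [18] survive in this norm. If $a=a_1+a_2$ with $\|a_1\|_{C^6}+\|a_2\|_*\le C$, then

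$$
|P_N(af)|_N+\big|[P_N,a]\partial f\big|_N\le CN^{-5}\|f\|_* . \tag{9}
$$

To see this, write $a=a^<+a^>$, where $a^<=\sum_{N'<N/8}P_{N'}a$. The terms with $a^<$ involve only frequencies of $f$ comparable to $N$. They obey (9) because the kernel of $[P_N,a^<]$ is dominated by a convolution kernel of mass $C\|\partial a\|_\infty/N$. The term $a^>P_N\partial f$ obeys (9) because $\|a^>\|_\infty\le C/N$. Finally, for $g=f$ or $\partial f$ we have $|g|_N\le CN\|f\|_*$, and so

$$
|a^>g|_N\le\|a_1^>\|_\infty|g|_N+|a_2^>|_N\|g\|_\infty\le CN^{-5}\|f\|_* .
$$

We also need one property of the response. Write the increment of a function $a$ as an integral of its gradient, and use the assumption on $x\partial_xK,\dots,y\partial_yK$. This gives the pointwise bound

$$
\big|[\nabla W,a]f\big|\le\int\!\!\int_0^1|\nabla a(\cdot-\vartheta\boldsymbol y)|\,|f(\cdot-\boldsymbol y)|\,d\vartheta\,d\mathfrak m(\boldsymbol y). \tag{10}
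$$

Both sides scale in the same way, so the mass of the positive measure $\mathfrak m$ does not depend on $\epsilon$.

Now introduce $v=\nabla\Phi$ and the complex velocity $z=\nabla u/(i\delta u)=v-i\delta\nabla\eta/(2\rho)$. It satisfies

$$
z_\tau+\epsilon z\cdot\nabla z+\nabla W\eta=\tfrac{i\delta}2\Delta z. \tag{11}
$$

Suppose that a smooth approximation $(\eta^a,\Phi^a)$ satisfies (4a) and (4b) with right-hand sides $\epsilon e_1$ and $\epsilon e_2$. Then its complex velocity $z^a$ satisfies (11) with the extra term $\epsilon e_3$ on the right, where $e_3=\nabla[e_2-i\delta e_1/(2\rho^a)]$.

**Lemma.** *Let $\eta^a,\nabla\Phi^a=\mathcal O(1)$ on $0\le T\le T_1$. Take initial data of the form (3) with bounded derivatives of all orders, and put*

$$
V=(\eta-\eta^a,\ z-z^a),\qquad e=\|(e_1,\nabla e_1,\nabla e_2)\|_*,\qquad \beta=\|V(0)\|_*+\int_0^{T_1}e\,dT .
$$

*There are $C$ and $\gamma$, independent of $T_1$, such that the following holds for small $\epsilon$. If $C\beta e^{\gamma T_1}\le\frac12$, the solution exists up to $T_1$, does not vanish, and satisfies $\|V(T)\|_*\le C\beta e^{\gamma T}$.*

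For local existence we use the modulation spaces $M_k=M_k^{\infty,1}$ [19]. They satisfy $C^{k+3}\subset M_k\subset C^k$ and $\|fg\|_{M_k}\le C(\|f\|_{M_k}\|g\|_{M_0}+\|f\|_{M_0}\|g\|_{M_k})$. The Schrödinger group is strongly continuous on them, and convolution with $K$ is bounded. Picard iteration therefore gives a unique solution in all $C^k$, which continues as long as its $C^3$ norm stays bounded. While $\|V\|_*\le1$, this norm is bounded by (8) and $\nabla u=i\delta zu$, and also $\rho\ge\frac12$. By continuity, it suffices to prove the estimate under the assumption $\|V\|_*\le1$.

Write $V=(\tilde\eta,\tilde z)$ and $\tilde v=\operatorname{Re}\tilde z$. Subtracting the equations gives

$$
\tilde\eta_\tau+\epsilon v\cdot\nabla\tilde\eta+\rho\nabla\cdot\tilde v=-\epsilon(\tilde v\cdot\nabla\eta^a+\tilde\eta\,\nabla\cdot v^a+e_1),
$$

$$
\tilde z_\tau+\epsilon z\cdot\nabla\tilde z+\nabla W\tilde\eta-\tfrac{i\delta}2\Delta\tilde z=-\epsilon(\tilde z\cdot\nabla z^a+e_3).
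$$

Fix $N$ and a translate of $\chi_N$, and let $(H,Z)=\chi_NP_NV$. Since $\epsilon\operatorname{Im}z=-\delta\nabla\rho/(2\rho)$, we obtain

$$
\begin{aligned}
&H_\tau+\nabla\cdot(\rho\operatorname{Re}Z+\epsilon vH)=\epsilon f_1,\\
&Z_\tau+\epsilon v\cdot\nabla Z+\nabla WH-\frac{i\delta}{2\rho}\nabla\cdot(\rho\nabla Z)=\epsilon f_2,
\end{aligned} \tag{12}
$$

with $\|(f_1,f_2)\|_{L^2}\le CN^{-5}(\|V\|_*+e)$. Indeed, (9) controls the right-hand sides above and the commutators of $P_N$ with $\epsilon\eta$, $\epsilon v$ and $\epsilon z$. The divergence form of the first equation adds only $\epsilon(\nabla\eta\cdot\operatorname{Re}Z+H\nabla\cdot v)$. The commutators with $\chi_N$ are controlled by (10) and by $|\nabla^j\chi_N|\le C(\epsilon/N)^j\chi_N$. In $[\Delta,\chi_N]P_N\tilde z$, the factor $1/N$ compensates for the derivative that falls on $P_N\tilde z$.

Consider the energy $E=\int(\rho|Z|^2+HWH)\,dX\,dY$. Using (12), $\rho_\tau=-\epsilon\nabla\cdot(\rho v)$ and the symmetry of $W$, we find

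$$
\frac{dE}{dT}=-\sum_j\int H[\nabla_jW,v_j]H+2\int f_1WH+2\operatorname{Re}\int\rho\,\bar Z\cdot f_2 .
$$

By (10), $N^{10}|dE/dT|\le C\|V\|_*(\|V\|_*+e)$.

The term $\int HWH$ does not control $H$ by itself, and here (2) enters. It gives $c_0\in(0,1)$ with $\hat K+(1-c_0)|\boldsymbol k|^2/4\ge c_0$, that is,

$$
\int HWH+(1-c_0)\big\|\tfrac\delta2\nabla H\big\|_{L^2}^2\ge c_0\|H\|_{L^2}^2 .
$$

The definition of $z$ implies $-\frac\delta2\nabla\tilde\eta=\operatorname{Im}\tilde z+\epsilon(\eta\operatorname{Im}\tilde z+\tilde\eta\operatorname{Im}z^a)$. By (9), $\|\frac\delta2\nabla H+\operatorname{Im}Z\|_{L^2}\le C\epsilon N^{-5}\|V\|_*$. Therefore

$$
E\ge c_0\|(H,Z)\|_{L^2}^2-C\epsilon N^{-10}\|V\|_*^2 .
$$

Multiply by $N^{10}$, take the supremum over $N$ and over translates, and absorb the last term. The result is

$$
\|V(T)\|_*^2\le C\|V(0)\|_*^2+C\int_0^T\|V\|_*(\|V\|_*+e)\,dT',
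$$

and Gronwall's inequality proves the Lemma.

Statement (i) follows at once. For the approximation $(\eta_0+\epsilon\eta_1,\Phi_0+\epsilon\Phi_1)$, the quantities $e_1$, $e_2$ and $V(0)$ are $\mathcal O(\epsilon)$. By (8), $\beta\le C\epsilon^{1/4}(1+T_1)$, and the factor $1+T_1$ is absorbed by enlarging $\gamma$.

To improve the rate we need a corrector. From now on $L=0$, and we use the frame moving with the wave, so that $\partial_\tau=\epsilon\partial_T-\partial_X$. Choose $\eta_2$ so that $\Phi=R$ and $\eta=U+\epsilon\eta_1+\epsilon^2\eta_2$ satisfy (4b) up to $\mathcal O(\epsilon^3)$. Then (4a) holds up to $\epsilon^2F+\mathcal O(\epsilon^3)$, where

$$
F=\eta_{1T}+(U\eta_1-\eta_2)_X+(UR_Y)_Y . \tag{13}
$$

Both $\eta_2$ and $F$ are polynomials, without constant term, in the derivatives of $R$. Given a function $\phi$, set

$$
\Phi^a=R+\epsilon\phi,\qquad \eta^a=U+\epsilon\eta_1+\epsilon^2\eta_2+\epsilon h,\qquad
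h=-\phi_\tau-\epsilon\big(\nabla R\cdot\nabla\phi+\tfrac\alpha4\phi_{\tau XX}\big).
$$

Let $D=(\partial_X,\delta\partial_Y,\epsilon\partial_T)$, and suppose that $D\phi=\mathcal O(\Lambda)$ with $1\le\Lambda\le\epsilon^{-1/8}$. Up to $\mathcal O(\epsilon^3\Lambda^2)$, the corrector changes (4b) by $\epsilon[\phi_\tau+h+\epsilon\nabla R\cdot\nabla\phi-\frac14\epsilon\alpha h_{XX}]$. To the same accuracy, it changes (4a) by $\epsilon[h_\tau+\Delta\phi+\epsilon\nabla\cdot(U\nabla\phi-\phi_\tau\nabla R)]$. Hence

$$
e_1=\epsilon(F-\square\phi+\mathcal B\phi)+\mathcal O(\epsilon^2\Lambda^2),\qquad e_2=\mathcal O(\epsilon^2\Lambda^2), \tag{14}
$$

where

$$
\square=\epsilon\partial_T^2-2\partial_X\partial_T-\partial_Y^2,
$$

$$
\mathcal B\phi=-\partial_\tau\big(\nabla R\cdot\nabla\phi+\tfrac\alpha4\phi_{\tau XX}\big)+\nabla\cdot(U\nabla\phi-\phi_\tau\nabla R).
$$

By (8), the remainders in (14) contribute at most $C\epsilon$ to $\beta$.

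We shall use two features of $\mathcal B$. First, $\mathcal B\phi=D\cdot(\mathsf B\,D\phi)$, where $\mathsf B$ is a matrix of differential operators in $X$ whose coefficients have bounded derivatives of all orders. Second, $\mathcal B-\square$ differs from the linearized KP operator

$$
\mathcal L\phi=\big(2\phi_T+3U\phi_X-\tfrac\alpha4\phi_{XXX}\big)_X+\phi_{YY} \tag{15}
$$

by $\epsilon$ times a differential operator with such coefficients, of order two in $T$.

For statement (ii) we may assume $\theta\le1/8$. It suffices to find $\phi$, vanishing for $T\le0$, such that

$$
D\phi=\mathcal O(\epsilon^{-\theta}),\qquad \int_0^{T_0}\|F-\square\phi+\mathcal B\phi\|_{C^7}\,dT\le C\epsilon^{3/4}. \tag{16}
$$

Indeed, the data (7) then give $V(0)=\mathcal O(\epsilon^2)$, so $\beta\le C\epsilon$ and $\mathcal E\le C\epsilon^{1-\theta}$. We build $\phi$ in three steps: we estimate $\square^{-1}$, remove the layer at $T=0$, and then iterate.

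First, let $\square^{-1}$ be the causal inverse of $\square$, which is a rescaled wave operator in a moving frame. By Poisson's formula, its kernel is $S_T$, where

$$
S=\frac{(2rT-\epsilon r^2-Y^2)_+^{1/2}}{2\pi r},\qquad r=-X\in(0,2T/\epsilon).
$$

Integration over $Y$, with $rS_r=(T-\epsilon r)S_T-S$, gives

$$
\int S\,dY\le\frac T2,\quad \int S_T\,dY=\frac12,\quad \int|S_Y|\,dY\le\sqrt{\frac Tr},\quad \int|S_r|\,dY\le\frac Tr .
$$

For $f$ vanishing when $T\le0$, write $\square^{-1}f=S*f_T$. Put the derivative $D$ on $S$, except that $\partial_X$ is put on $f$ in the region $r\lesssim1$. With $\ell=\ln(1/\epsilon)$, we obtain

$$
\sup_{T\le T_0}\|D\square^{-1}f\|_{C^k}\le C\ell\int_0^{T_0}\|f_T\|_{C^{k+1}}\,dT . \tag{17}
$$

We also need bounds on the Laplace transform in $T$, along the line $\operatorname{Re}s=1$. There $\square$ becomes $p=\epsilon s^2-2s\partial_X-\partial_Y^2$, and

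$$
p^{-1}f=\frac1{2s}\int_0^\infty e^{-\epsilon sr/2}\,\Gamma_r*_Yf(X+r,\cdot)\,dr,\qquad
\Gamma_r=\sqrt{\frac s{2\pi r}}\,e^{-sY^2/(2r)} .
$$

Put $\kappa=|s|^{-1}+\epsilon|s|$, and let $\|\cdot\|$ denote operator norms from $C^{k+6}$ to $C^k$. We claim that

$$
\|D^jp^{-1}\|\le C\ell\,\kappa^{j-3/2}(1+\kappa)^{1/2},\qquad j=1,2. \tag{18}
$$

The components $\delta\partial_Y$ and $\epsilon s$ of $D$ each supply a factor $\kappa$, since $\delta\le\kappa$. So does $\partial_X$, up to an additional term of size $1/|s|\le\min\{1,\kappa^{1/2}\}$, because

$$
2s\,\partial_Xp^{-1}=(\epsilon s^2-\partial_Y^2)p^{-1}-1. \tag{19}
$$

Suppose that $|s|\ge1/\delta$, so that $\kappa\simeq\epsilon|s|$. Apply the inequality $\|\check m\|_{L^1}^2\le C\|m\|_{L^2}\|m'\|_{L^2}$ to $m(q)=e^{-rq^2/(2s)}/(1+q^2)$. This gives $\|\Gamma_r*_Yf\|_\infty\le C(1+r/|s|)^{1/2}\|f\|_{C^2}$. Hence $\|p^{-1}\|\le C\kappa^{-3/2}(1+\kappa)^{1/2}$, and (18) follows.

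Suppose instead that $|s|\le1/\delta$, so that $\kappa\simeq1/|s|$. We have $\|\Gamma_r\|_{L^1}=|s|^{1/2}$ and $\|\Gamma_r''\|_{L^1}\le2|s|^{5/2}/r$. Therefore $\|p^{-1}\|\le\epsilon^{-1}|s|^{-1/2}$ and

$$
\|\partial_Y^2p^{-1}\|\le C|s|^{-1/2}\int_0^\infty e^{-\epsilon r/2}\min\{1,|s|^2/r\}\,dr\le C\ell|s|^{3/2}.
$$

Landau's inequality $\|g_Y\|_\infty^2\le C\|g\|_\infty\|g_{YY}\|_\infty$ and (19) now give $\|Dp^{-1}\|\le C\ell|s|^{1/2}$, and (18) follows again.

Second, we remove the initial layer. Extend $F$ and the coefficients $R_X,R_Y$ smoothly beyond $[0,T_0]$, with compact support in $T$. Let $\sigma$ be a smooth step, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Replacing $F$ by $F^\flat=\sigma(T/\epsilon^{3/4})F$ makes an error allowed by (16). Define

$$
\psi_0=\square^{-1}F^\flat,\qquad \psi_j=\square^{-1}\mathcal B\psi_{j-1}.
$$

Let $\varpi=1+\epsilon^{3/4}|s|$, and note that $\kappa\le2|s|^{-1/3}\varpi^{4/3}$. Integration by parts shows that the transform of $F^\flat$ is $\mathcal O(|s|^{-1}\varpi^{-M})$ for every $M$. The operator $\mathsf B$ preserves bounds by products of powers of $|s|$, $\kappa$ and $\varpi$. This is because multiplication by a coefficient is convolution in $\operatorname{Im}s$ with a rapidly decreasing function, and a shift of $s$ changes these weights by at most a power of the shift, uniformly in $\epsilon$. Thus (18) gives, by induction,

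$$
\widehat{D\psi_j}(s)=\mathcal O\big(\ell^{j+1}|s|^{-1}\kappa^{(j-1)/2}\varpi^{-M}\big)\quad\text{for every }M. \tag{20}
$$

Inverting the transform gives $D\psi_j=\mathcal O(\ell^{j+2})$ for $j\ge1$, while (17) gives $D\psi_0=\mathcal O(\ell)$. Moreover,

$$
(\square-\mathcal B)(\psi_0+\dots+\psi_m)=F^\flat-D\cdot G,\qquad G=\mathsf B\,D\psi_m .
$$

Given an integer $J$, choose $m=6J+1$. By (20) and the bound on $\kappa$, the function $G$ and its first $J$ derivatives in $T$ are $\mathcal O(\ell^{m+2})$. They all vanish for $T\le0$.

Third, we reduce the remaining source $D\cdot G$. Suppose that $G=(G_1,G_2,G_3)$ vanishes for $T\le0$ and is $\mathcal O(g)$, together with $J$ derivatives in $T$. Put $\mu=\epsilon^\theta$, and solve with zero data

$$
2\varphi_T+3U\varphi_X-\tfrac\alpha4\varphi_{XXX}-(1+|\alpha|)\mu\varphi_{XX}+(\partial_X-\mu)^{-1}\varphi_{YY}=-G_1 . \tag{21}
$$

Shifting the pole of $\partial_X^{-1}$ is familiar from weighted stability theory [20] and from KP numerics [21]. Here it confines the influence of a source to a box of size $\mu^{-1}\times\mu^{-1/2}$.

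Indeed, conjugate (21) by $e^{aX+bY}$, with $|a|\le\mu/2$ and $|b|\le\mu^{1/2}$. For real $\xi$ and $q$, completing the square in $q$ gives

$$
\operatorname{Re}\frac{(iq+b)^2}{i\xi+a-\mu}=\frac{(\mu-a)(q^2-b^2)+2bq\xi}{(\mu-a)^2+\xi^2}\ge-\frac{b^2}{\mu-a}\ge-2 .
$$

The real part of the full constant-coefficient symbol is therefore at least $\mu\xi^2-C$. The corresponding semigroup gains one derivative in $X$, so Picard iteration solves (21) for a compactly supported source in all these weighted Sobolev spaces at once. The usual energy estimate for the transport term then gives bounds independent of $\mu$.

Split $G_1$ by a smooth partition of unity into pieces supported on boxes of size $\mu^{-1}\times\mu^{-1/2}$. Each piece has Sobolev norms at most $C\mu^{-3/4}g$. By Sobolev embedding, a piece centered at $(X_0,Y_0)$ produces a solution bounded, with its derivatives, by

$$
C\mu^{-3/4}g\,\exp\big(-\tfrac12\mu|X-X_0|-\mu^{1/2}|Y-Y_0|\big).
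$$

Summing over the boxes gives $\varphi=\mathcal O(\mu^{-3/4}g)$. Differentiating (21) in $T$ gives the same bound for the first $J$ time derivatives.

Now apply $\partial_X-\mu$ to (21) and compare with (15). The result is

$$
(\square-\mathcal B)\varphi=D\cdot G+f,\qquad f=\mathcal O\big((\mu+\epsilon)\mu^{-3/4}g+\delta g\big)=\mathcal O(\mu^{1/4}g),
$$

with the same bound for $J-2$ time derivatives of $f$. Let $\psi=-\square^{-1}f$. By (17), $D\psi=\mathcal O(\ell\mu^{1/4}g)$, together with $J-3$ time derivatives, and

$$
(\square-\mathcal B)(\varphi+\psi)=D\cdot G-D\cdot G',\qquad G'=\mathsf B\,D\psi .
$$

The new source has the same form as the old one. It has three fewer controlled time derivatives, and it is smaller by the factor $\ell\mu^{1/4}\le C\epsilon^{\theta/5}$.

Fix an integer $\nu\ge5/\theta$, take $J=3\nu+1$ in the second step, and repeat the third step $\nu$ times. The final source is $\mathcal O(\epsilon\ell^{m+2})$. The sum $\phi$ of all the corrections satisfies $D\phi=\mathcal O(\ell^{m+2}\mu^{-3/4})=\mathcal O(\epsilon^{-\theta})$. This proves (16), and hence (ii).

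We turn to the webs in statement (iii), for which it is enough to correct each leg separately. Their far field follows from the standard comparison of dominant exponentials [4]. Consider the half-plane $Y\ge0$. Let $\lambda_j$ be the distinct values of $(b_I-b_{I'})/(a_I-a_{I'})$ with $a_I\ne a_{I'}$, and put $\zeta_j=X+\lambda_jY$. Define $R_j(\zeta_j,T)$ by keeping in (6) only the terms with the largest $b_I-\lambda_ja_I$. It is the limit of $R$ as $Y\to+\infty$ at fixed $\zeta_j$, so it solves KP. Its derivatives decay exponentially in $|\zeta_j|$.

In a narrow sector $|\zeta_j|\le cY$, the discarded terms are exponentially smaller than those kept, so $R-R_j$ and its derivatives decay exponentially. Outside these sectors, every term whose $a_I$ differs from that of the largest term is exponentially smaller, so the derivatives of $R$ decay exponentially. The same argument applies in $Y\le0$. Let $j$ now run over the legs in both half-planes, and put $\sigma_j=\sigma(\pm Y)$ accordingly. If $F_j$ denotes (13) evaluated on $R_j$, then $F-\sum_j\sigma_jF_j$ decays exponentially in the plane, with all its derivatives.

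Each $F_j$ has zero integral over $\zeta_j$. Indeed, with primes denoting $\partial/\partial\zeta_j$ and $U_j=R_j'$, the KP equation integrates to the potential KdV equation

$$
2R_{jT}+\tfrac32U_j^2-\tfrac\alpha4U_j''+\lambda_j^2U_j=0 .
$$

Equations (7) and (13) then give

$$
\int F_j\,d\zeta_j=\frac d{dT}\int\big(\tfrac14U_j^2+\tfrac12\lambda_j^2U_j\big)\,d\zeta_j=0,
$$

by the first two KdV conservation laws. Thus $F_j=A_j'$, with $A_j$ exponentially decaying. The linear KdV problem

$$
2\phi_{jT}+(3U_j+\lambda_j^2)\phi_j'-\tfrac\alpha4\phi_j'''=-A_j,\qquad \phi_j|_{T=0}=0,
$$

has a solution that is smooth in $T$ with values in every $H^k(\mathbb R)$, by the energy method.

Take $\phi=\sum_j\sigma_j\phi_j$. Then $F+\mathcal L\phi$ consists of three kinds of terms. Some decay exponentially in the plane. Some contain a derivative of $\sigma_j$, and are supported in $|Y|\le1$. The rest are $3\sigma_j(U_i\phi_j')_X$, for distinct legs $i,j$ in the same half-plane. In these, $\zeta_i$ and $\zeta_j$ are independent coordinates, so Fubini's theorem applies. Hence $F+\mathcal L\phi$ is bounded in every $H^k(\mathbb R^2)$.

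All derivatives of $\phi$ are bounded, so $(\mathcal B-\square)\phi=\mathcal L\phi+\mathcal O(\epsilon)$. Also $h=\mathcal O(\epsilon)$ at $T=0$, so $V(0)=\mathcal O(\epsilon^2)$. Equations (8) and (14), with $\Lambda=1$, give $\beta\le C\epsilon$, and therefore $\mathcal E\le C\epsilon$.

If instead the derivatives of $R$ are bounded in $L^2$, then $F$ is itself bounded in every $H^k$, and $\phi=0$ suffices. This completes the proof of (iii). The second case includes the dark lump of KPI, for which the derivatives of $R$ decay at least like the inverse square of the distance.

The patterns of Ref. [5] are webs, with $\Theta=1+e^{\mathcal Z_1}+e^{\mathcal Z_2}+Ae^{\mathcal Z_1+\mathcal Z_2}$, linear phases $\mathcal Z_{1,2}$ and $A\ge0$. The value $A=0$ gives a Y shape, and $A>0$ gives the X and H shapes. For example, when $\alpha<0$, take

$$
\Theta=\sum_{k=-1,0,1}\exp\big(kX+\tfrac12\sqrt{3|\alpha|}\,k^2Y-\tfrac12|\alpha|k^3T\big).
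$$

For $0\le t\le T_0\epsilon^{-3/2}$, the exact beam then has two antidark arms and a stem. Far from the vertex, their peak excess intensities are $\epsilon|\alpha|/4$ and $\epsilon|\alpha|$ respectively, up to errors of order $\epsilon^2$. This is the fourfold amplification that Miles [2] found for water waves.

For an experiment, Eq. (7) specifies the intensity and phase to be imprinted, and the Lemma shows how much imprecision is tolerated. A smooth perturbation of $(\eta,\nabla\Phi)$ adds to $\mathcal E$ at most a constant times its $H^7$ norm, provided that norm lies below a threshold independent of $\epsilon$. For a web, one may also omit the term $\epsilon\eta_1$ and launch the leading-order profile. The derivatives of $\eta_1$ are bounded in $L^2(dX)$ uniformly in $Y$, so $|\partial^j\eta_1|_1\le C\epsilon^{-1/4}$, and the Lemma still gives $\mathcal E\le C\epsilon^{3/4}$.

Finally, we prove (iv). Suppose that such a sequence exists. Here $U=-\alpha\operatorname{sech}^2\zeta$, with $\zeta=X+\alpha T/2$. The quotient $(\eta-U)/\epsilon$ is bounded in $C^3$ and tends to zero uniformly, hence in $C^2$. Also $\Phi_Y\to0$ uniformly, and along a subsequence $(\Phi_X-U)/\epsilon$ has a bounded weak limit $w$. Dividing (4a) by $\epsilon$ and passing to the limit gives $U_T+w_X+(U^2)_X=0$. Hence

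$$
w=-\tfrac\alpha2U-U^2+w_0(Y,T).
$$

Next, adding the $X$ derivative of (4b) to (4a) gives

$$
\epsilon(\eta+\Phi_X)_T+\epsilon(\rho\Phi_Y)_Y+\partial_X\big[\epsilon\eta\Phi_X+\tfrac\epsilon2|\nabla\Phi|^2+(W-1)\eta-Q\big]=0 .
$$

Differentiate once more in $X$. The terms of order $\epsilon$ cancel by KP. Dividing by $\epsilon^2$ and passing to the limit in distributions gives

$$
w_{XT}+w_{YY}+\partial_X^2\big[2Uw+d^4U''''+\tfrac14UU''+\tfrac18U'^2\big]=0 .
$$

At fixed $\zeta$, average this identity against a test function of $(Y,T)$ with integral one. Then $w_0$ and $w_{0YY}$ become constants, and the identity extends to complex $\zeta$. Near a pole $\zeta_0$ we have $U\sim\alpha(\zeta-\zeta_0)^{-2}$, so the bracket has a pole of order six with coefficient

$$
-2\alpha^3+120d^4\alpha+2\alpha^2=8\alpha d^2(1+11d^2)\ne0 .
$$

Its second derivative has a pole of order eight, while the other terms have poles of order at most six. This contradiction completes the proof of the Theorem.

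In summary, the correspondence between nonlocal optics and shallow water proposed in Ref. [5] holds for exact solutions of the optical model. Every bounded KP wave is reproduced throughout the plane, over distances of order $\epsilon^{-3/2}$, with relative error of order $\epsilon^{1-\theta}$. For soliton webs and lumps the error has the optimal order $\epsilon$. At leading order, the medium enters only through the second moment of its response, so the surface tension analogy extends to every response considered here. We have not determined whether $\theta=0$ is possible for all bounded waves, nor the best exponent for two counterpropagating waves. The fate of the patterns beyond distances of order $\epsilon^{-3/2}\ln(1/\epsilon)$ also lies outside these estimates.

---

[1] M. J. Ablowitz, *Nonlinear Dispersive Waves* (Cambridge University Press, 2011).

[2] J. W. Miles, J. Fluid Mech. **79**, 171 (1977).

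[3] M. J. Ablowitz and D. E. Baldwin, Phys. Rev. E **86**, 036305 (2012).

[4] G. Biondini and S. Chakravarty, J. Math. Phys. **47**, 033514 (2006); S. Chakravarty and Y. Kodama, Stud. Appl. Math. **123**, 83 (2009).

[5] T. P. Horikis and D. J. Frantzeskakis, Phys. Rev. Lett. **118**, 243903 (2017); arXiv:1706.05811.

[6] T. P. Horikis and D. J. Frantzeskakis, J. Phys. A **49**, 205202 (2016); arXiv:1603.04714.

[7] G. A. El and N. F. Smyth, Proc. R. Soc. A **472**, 20150633 (2016).

[8] F. Béthuel, P. Gravejat, J.-C. Saut, and D. Smets, Int. Math. Res. Not. **2009**, 2700 (2009).

[9] R. Wegner, arXiv:2606.10687; G. Schneider and N. Thorin, arXiv:2611.24536.

[10] D. Chiron and F. Rousset, SIAM J. Math. Anal. **42**, 64 (2010).

[11] D. Chiron, Ann. Inst. H. Poincaré C **31**, 1175 (2014); S. Benzoni-Gavage and D. Chiron, Rev. Mat. Iberoam. **34**, 245 (2018).

[12] T. Gallay and G. Schneider, Proc. R. Soc. Edinburgh A **131**, 885 (2001).

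[13] D. Lannes and J.-C. Saut, Nonlinearity **19**, 2853 (2006).

[14] N. Hristov and D. E. Pelinovsky, arXiv:2111.03499.

[15] S. Benzoni-Gavage, R. Danchin, and S. Descombes, Indiana Univ. Math. J. **56**, 1499 (2007); F. Béthuel, R. Danchin, and D. Smets, J. Anal. Math. **110**, 297 (2010).

[16] T. Kato, Arch. Ration. Mech. Anal. **58**, 181 (1975).

[17] J. L. Marzuola, J. Metcalfe, and D. Tataru, Adv. Math. **231**, 1151 (2012).

[18] H. Bahouri, J.-Y. Chemin, and R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations* (Springer, 2011), Chap. 2.

[19] Á. Bényi, K. Gröchenig, K. A. Okoudjou, and L. G. Rogers, J. Funct. Anal. **246**, 366 (2007); Á. Bényi and K. A. Okoudjou, Bull. London Math. Soc. **41**, 549 (2009).

[20] R. L. Pego and M. I. Weinstein, Commun. Math. Phys. **164**, 305 (1994); T. Mizumachi, arXiv:1303.3532.

[21] C. Klein, C. Sparber, and P. Markowich, J. Nonlinear Sci. **17**, 429 (2007).
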